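\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmm1}{Theorem M1}
\newtheorem*{thmm2}{Theorem M2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\K{{\cal K}}
\def\1{{\mathbf 1}}

\title{$L^1$ Ergodic Theorems for Very Sparse Random Averages\\ on Noncommutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Select each element $g$ of a group of polynomial growth of degree $d$ independently with probability $|g|^{-\alpha}$. LaVictoire proved that for $\alpha<d/2$ the selected set almost surely satisfies the pointwise ergodic theorem in $L^1$, in all actions. We prove this for $\alpha<d-a/3$, where $a$ is the rank of the abelianization of a nilpotent subgroup of finite index. Thus the number of points that suffices depends only on the abelianization, however fast the group grows. For the Heisenberg group the range increases from $\alpha<2$ to $\alpha<10/3$, and for large unitriangular groups it covers all but an arbitrarily small fraction of $(0,d)$. For infinite direct sums of a finite perfect group we obtain the entire range of exponents.
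\end{abstract}

\section{Introduction}
Let $G$ be a countable group, exhausted by an increasing sequence of finite sets $B_R$, and let $\{T_g\}$ be a measure-preserving action of $G$ on a probability space $(X,{\cal F},m)$. An infinite set $S\subset G$ defines the averages
$$A_R^{S}f(x):=\frac1{|S\cap B_R|}\sum_{g\in S\cap B_R}f(T_gx).$$
If $G$ is finitely generated, we take $B_R$ to be the ball of radius $R$ for a symmetric word length $|\cdot|$.

\begin{definition}
The set $S$ is \emph{universally $L^p$-good} if, in every such action and for all $f\in L^p(X)$, the averages $A_R^Sf$ converge almost everywhere as $R\to\infty$.
\end{definition}

We are interested in how sparse a typical universally $L^1$-good set can be. Let $S$ contain each $g\neq e$ independently with probability $|g|^{-\alpha}$. On $\Z$, Bourgain \cite{JB} proved that for every $\alpha<1$ this set is almost surely universally $L^p$-good for all $p>1$. The endpoint is a different matter: the squares are good for $p>1$, but Buczolich and Mauldin \cite{BM} showed that they are not good for $p=1$.

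Building on a method of Urban and Zienkiewicz \cite{UZ}, LaVictoire \cite{L1,L2} proved that on a group of polynomial growth of degree $d$ the random set is almost surely universally $L^2$-good for $\alpha<d$, and universally $L^1$-good for $\alpha<d/2$; see also \cite{LPR}. He gave evidence that his method stops at $d/2$. On $\Z$, quantitative \cite{KS} and operator-algebraic \cite{CLZ} versions are known in the same range. Recently Burstein, Catani and Krause \cite{BCK} reached $\alpha=1/2$ on $\Z$, and suggested that their argument may extend to $\alpha<2/3$.

All these thresholds ask that $S$ contain a fixed power of the volume of the ball. We show that the volume is the wrong measure of the difficulty. By Gromov's theorem \cite{Gr}, a group of polynomial growth has a nilpotent subgroup of finite index. Let $a$ be the rank of the abelianization of this subgroup. It does not depend on the subgroup chosen, and $a\leq d$, with equality only for virtually abelian groups.

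\begin{theorem}\label{main}
Let $G$ be an infinite finitely generated group with polynomial growth of degree $d$, and let
$$0<\alpha<d-\frac a3.$$
Let $\{\xi_g:g\neq e\}$ be independent selector variables with $\P(\xi_g=1)=|g|^{-\alpha}$. Then with probability 1, the set $\{g:\xi_g=1\}$ is universally $L^1$-good.
\end{theorem}

In other words, $R^{a/3+\epsilon}$ random points in $B_R$ are enough, whatever the value of $d$. In the Heisenberg group these are $R^{2/3+\epsilon}$ points out of about $R^4$. The group of $n\times n$ unitriangular integer matrices has $d=n(n^2-1)/6$ and $a=n-1$, so the condition there reads
$$\frac\alpha d<1-\frac2{n(n+1)}.$$
For virtually abelian groups the range is $\alpha<2d/3$, as anticipated for $\Z$ in \cite{BCK}. The point of the theorem is that in every other group of polynomial growth the range is strictly larger. When the abelian part is negligible, nothing at all is lost:

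\begin{theorem}\label{perfect}
Let $F$ be a nontrivial finite perfect group, such as $A_5$, and let $G=\bigoplus_\N F$ be exhausted by the subgroups $F^j$. Select the elements of $F^j\setminus F^{j-1}$, $j\geq1$, independently with probability $|F^j|^{-\alpha}$. For every $0<\alpha<1$, the selected set is universally $L^1$-good with probability 1.
\end{theorem}

We do not obtain the full range $\alpha<d$ in Theorem \ref{main}. What is missing includes a commutative problem: Proposition \ref{sharp} shows that our maximal inequality cannot be extended to a larger $\alpha$ on any torsion-free nilpotent group without going beyond $\alpha<2a/3$ on $\Z^a$.

The difficulty is a single logarithm. The centered convolution operator defined by $r$ random points in a ball of volume $N$ has norm $O(\sqrt{r\log N})$. A bound $O(\sqrt r)$ would give the weak type $(1,1)$ inequality, by splitting functions according to height as Christ does in \cite{MC}. But that bound is false, because of the characters of the group. We get around this in two steps.

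In Section 3 we show that the logarithm is confined to a part of the operator of rank about $R^a$. We decompose $\ell^2(G)$ into representations induced from a cyclic subgroup. In each of them the covariance of the random operator is governed by averages over conjugacy classes. Where these averages are small, the ``intrinsic freeness'' inequalities of Bandeira, Boedihardjo and van Handel \cite{BBH} and Brailovskaya and van Handel \cite{BH} remove the logarithm. Their use for high-dimensional irreducible representations of finite groups goes back to \cite{BH}.

In Section 4 we treat the remaining part, on sparse sets only. The reduction to an estimate on sparse sets, and the idea of replacing such a set by a small random sample, come from \cite{BCK}. We use the sample to build a ``container'' for an extremal set, in the spirit of Sapozhenko \cite{Sap}, and then test the container against fresh random points. Section 5 completes the proof of Theorem \ref{main}, and Section 6 contains Theorem \ref{perfect}.

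\section{Random Averages and Random Convolution Operators}
A \emph{kernel} is a finitely supported function on $G$, real-valued unless we say otherwise. It acts by $\varphi*f(x)=\sum_g\varphi(g)f(g^{-1}x)$, with norm $\|\varphi\|_{op}$ on $\ell^2(G)$ and adjoint $\tilde\varphi(g)=\varphi(g^{-1})$. Products and powers of kernels are convolutions, except that $|\varphi|^2$ is the pointwise square. Left and right convolution by $\varphi$ have the same norm, so $\|\varphi\psi\|_2$ and $\|\psi\varphi\|_2$ are both at most $\|\varphi\|_{op}\|\psi\|_2$.

\begin{theorem}\label{max}
Under the hypotheses of Theorem \ref{main}, there is almost surely a constant $C_\omega$ such that
\begin{equation}\label{weak}
\Big|\Big\{x\in G:\ \sup_{R\geq1}R^{\alpha-d}\sum_{0<|g|\leq R}\xi_g|f(g^{-1}x)|>\lambda\Big\}\Big|\leq\frac{C_\omega}\lambda\|f\|_1\qquad\text{for all }f\in\ell^1(G),\ \lambda>0.
\end{equation}
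\end{theorem}

This implies Theorem \ref{main}. Indeed, the law of $\xi$ is invariant under $g\mapsto g^{-1}$, and $|S\cap B_R|$ is almost surely asymptotic to its mean, which is comparable to $R^{d-\alpha}$. Transference \cite[Lemma 3.1]{L1} therefore gives a weak type $(1,1)$ maximal inequality for $A_R^S$ in every action. By \cite[Theorem 2.1]{L1}, for $\alpha<d$ the set $S$ is almost surely universally $L^2$-good, and $L^2(X)$ is dense in $L^1(X)$.

\begin{definition}
A finite symmetric set $B\ni e$ is \emph{$C_0$-regular} if $|B^4|\leq C_0|B|$, and there is $Z\subset G$ such that $G=BZ$ and no point lies in more than $C_0$ of the sets $B^4z$, $z\in Z$.
\end{definition}

Finite subgroups are 1-regular. In a group of polynomial growth all balls $B_R$ are regular with one constant: take a maximal disjoint family of sets $B_{\lfloor R/2\rfloor}z$. Cutting a function into pieces supported in the sets $Bz$, we see that
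\begin{equation}\label{local}
\|\varphi\|_{op}\leq C_0^{1/2}\,\|\varphi\|_{\ell^2(B)\to\ell^2(G)}\qquad\text{whenever supp}\,\varphi\subset B^3.
\end{equation}

For a regular set $B$, a small fixed $\eta>0$ and an integer $r$, we write
$$N=|B|,\qquad L=\log N,\qquad W=N^\eta,\qquad\sigma=N^{-1}\1_B,\qquad\text{and we assume}\quad W^{20}\leq r\leq N.$$
Throughout, $N$ is large in terms of the fixed parameters, and constants $c,C$ do not depend on $N$ or $r$. A \emph{sample kernel} is
$$\nu=\sum_{i=1}^r(\delta_{g_i}-\sigma),\qquad g_1,\dots,g_r\text{ independent and uniform in }B.$$
Note that $\tilde\nu$ is again a sample kernel. The two steps described in Section 1 are the following.

\begin{proposition}\label{free}
Let $G$ be an infinite, finitely generated, torsion-free nilpotent group, let $B=B_R$, and let $\eta\leq1/(2d)$. There is a deterministic kernel $D$, supported in $B$, such that
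$$\|D\|_{op}\leq3,\qquad\|\delta_e-D\|_2^2\leq\frac{W^{d+1}R^a}N,\qquad\P\big(\|\nu D\|_{op}>C\sqrt r\big)\leq\frac1N.$$
\end{proposition}

\begin{proposition}\label{expand}
Let $B$ be a $C_0$-regular set in a countable group. Suppose that a deterministic kernel $D$, supported in $B$, satisfies
\begin{equation}\label{hyp}
\|D\|_{op}\leq3,\qquad\|\delta_e-D\|_2^2\leq\frac{r^3}{W^{20}N},\qquad\P\big(\|\nu D\|_{op}>C_0\sqrt r\big)\leq\frac1N.
\end{equation}
Let $\bar\nu=\frac13(\nu_1+\nu_2+\nu_3)$ be the mean of three independent sample kernels. With probability at least $1-1/N$, every $E\subset B$ with $|E|\leq WN/r$ satisfies
\begin{equation}\label{level}
|\{|\bar\nu*\1_E|>\lambda\}|\leq\frac{Cr|E|}{\lambda^2}\qquad\text{for all }0<\lambda\leq W.
\end{equation}
\end{proposition}

We will use two inequalities for a sum $Y=\sum_{i=1}^rZ_i$ of independent, centered, complex $n\times n$ random matrices. Rectangular matrices are padded with zeros. The first is the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tr}.

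\begin{thmm1}
If $\|Z_i\|\leq b$ and $V\geq\max(\|\sum\E Z_i^*Z_i\|,\|\sum\E Z_iZ_i^*\|)$, then
$$\P(\|Y\|\geq t)\leq2n\exp\Big(\frac{-t^2}{2V+bt}\Big),\qquad\E\|Y\|\leq\sqrt{2V\log2n}+b\log2n.$$
\end{thmm1}

The second is a weakened form of the sharp matrix concentration inequality of \cite[Section 2]{BH}.

\begin{thmm2}
Suppose $\|Z_i\|\leq2$, and let $v^2=\sup_{\|A\|_{HS}\leq1}\E|\mathrm{Tr}(YA)|^2$. With a universal constant $C$,
$$\P\Big(\|Y\|>4\sqrt r+Ct\,\big(v^{1/2}r^{1/4}+r^{1/3}\big)\Big)\leq Cne^{-t}\qquad\text{for all }t\geq1+\log n.$$
\end{thmm2}

Theorem M1 and (\ref{local}) give the bound with the logarithm:
\begin{equation}\label{log}
\P\big(\|\nu\|_{op}>C\sqrt{rL}\big)\leq1/N.
\end{equation}

\section{Proof of Proposition \ref{free}}
We recall some standard facts on nilpotent groups; see \cite{HB,Gu} and \cite[Chapters 13 and 14]{DK}. Let $G=G^{(1)}\supset\dots\supset G^{(s+1)}=\{e\}$ be the isolators of the terms of the lower central series. Then $V_i=G^{(i)}/G^{(i+1)}$ is free abelian of some rank $a_i$, with $a_1=a$ and $\sum_iia_i=d$. The commutator induces bilinear maps $[\cdot,\cdot]:V_i\times V_1\to V_{i+1}$, whose values span a subgroup of finite index.

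Lift a basis of each $V_i$ to elements $e_{i,l}\in G$. Every $x\in G$ is uniquely a product $\prod e_{i,l}^{t_{i,l}}$, taken in lexicographic order, and
\begin{equation}\label{box}
c\max_{i,l}|t_{i,l}|^{1/i}\leq|x|\leq C\max_{i,l}|t_{i,l}|^{1/i}.
\end{equation}
Give the coordinates $t_{i,l}$ weight $i$. A coordinate of weight $i$ of $xyx^{-1}$ is a polynomial of weighted degree at most $i$ in the coordinates of $x$ and $y$, and it vanishes at $y=e$. Hence for $0<\epsilon\leq1$,
\begin{equation}\label{conj}
|x|\leq4R,\quad|y|\leq\epsilon R\quad\implies\quad|xyx^{-1}|\leq C\epsilon^{1/s}R.
\end{equation}

Put $J=\lceil L^{10}\rceil$, $q=J^3$ and $n_0=\lfloor R/W\rfloor$. Let $h_1,\dots,h_{2a}$ be the elements $e_{1,l}^{n_0}$ and $e_{1,l}^{n_0+1}$, $1\leq l\leq a$. Let $w$ be the probability measure proportional to $(4R-|x|)_+$. Define
$$\Phi_j(n)=\sum_xw(x)\,\delta_{xh_j^nx^{-1}},\qquad\Delta_j=\frac1{2(J-1)}\sum_{0<|n|<J}\Phi_j(n)\Phi_j(-n),\qquad D_j=(\delta_e-\Delta_j)^q.$$
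The adjoint of $\Phi_j(n)$ is $\Phi_j(-n)$. So $\Delta_j$ is both a probability measure and a positive semidefinite operator, and $0\leq D_j\leq1$ as an operator. For $0<|n|<J$,
\begin{equation}\label{kill}
\|D_j\Phi_j(n)\|_{op}^2\leq2J\|D_j\Delta_jD_j\|_{op}\leq2J\max_{0\leq t\leq1}t(1-t)^{2q}\leq J^{-2}.
\end{equation}
By (\ref{conj}), $\Delta_j$ is supported in the ball of radius $\epsilon_0R$, where $\epsilon_0=C(J/W)^{1/s}$. This number is smaller than any negative power of $L$. In particular, every polynomial of degree at most $2aq$ in the $\Delta_j$ is supported in $B$.

\begin{lemma}\label{one}
For each $j$, $\P(\|\nu D_j\|_{op}>C\sqrt r)\leq N^{-2}$.
\end{lemma}
\begin{proof}
Write $h=h_j$ and $\mathrm e(t)=e^{2\pi it}$. Right translation by $h$ commutes with left convolutions. Diagonalizing it decomposes $\ell^2(G)$ as a direct integral of spaces ${\cal H}_\theta$, $\theta\in\R/\Z$. The space ${\cal H}_\theta$ has the orthonormal basis
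$$\phi_x=\sum_{n\in\Z}\mathrm e(n\theta)\delta_{xh^n},$$
with one $x$ chosen in each coset $x\langle h\rangle$. For a complex kernel $\varphi$ supported in $B^2$, let $\pi_\theta(\varphi)$ be convolution by $\varphi$, restricted to the span of those $\phi_x$ whose cosets meet $B$. This is a matrix of size $O(N)$, and (\ref{local}) gives
\begin{equation}\label{fiber}
\|\varphi\|_{op}\leq C\|\varphi\|_{\ell^2(B\langle h\rangle)\to\ell^2(G)}=C\sup_\theta\|\pi_\theta(\varphi)\|.
\end{equation}

We first bound the Hilbert--Schmidt norm of $\pi_\theta(\varphi)$. We have
$$\|\varphi*\phi_x\|_{{\cal H}_\theta}^2=\sum_{y\in G/\langle h\rangle}\Big|\sum_n\mathrm e(n\theta)\varphi(yh^{-n}x^{-1})\Big|^2.$$
Projecting to $V_1$ shows that the inner summand is supported on an interval of at most $CW$ values of $n$. Replacing this summand by its moving average of length $J$ does not change the sum, and it amounts to replacing $\varphi$ by $\varphi\psi_x$, where
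$$\psi_x=\frac1J\sum_{n=0}^{J-1}\mathrm e(n\theta)\delta_{xh^nx^{-1}}.$$
As $J\leq W$, the Cauchy--Schwarz inequality gives $\|\varphi*\phi_x\|^2\leq CW\|\varphi\psi_x\|_2^2$.

The left side depends only on the coset of $x$. A coset meeting $B$ has at least $cW$ elements in $B_{2R}$, and $w\geq c/N$ there. Averaging over these elements and expanding the square, we find
\begin{equation}\label{HS}
\|\pi_\theta(\varphi)\|_{HS}^2\leq CN\sum_xw(x)\|\varphi\psi_x\|_2^2\leq CN\Big(\frac{\|\varphi\|_2^2}J+\max_{0<|n|<J}|\langle\varphi\Phi_j(n),\varphi\rangle|\Big).
\end{equation}

Now $Y=\pi_\theta(\nu D_j)$ is a sum of $r$ independent centered matrices of norm at most 2. If $\|A\|_{HS}\leq1$, then by duality in $\ell^2(B)$,
$$\E|\mathrm{Tr}(YA)|^2\leq\frac rN\sum_{g\in B}|\mathrm{Tr}(\pi_\theta(\delta_gD_j)A)|^2\leq\frac rN\sup_{u\in\ell^2(B),\ \|u\|_2=1}\|\pi_\theta(uD_j)\|_{HS}^2.$$
For $\varphi=uD_j$ we have $\|\varphi\|_2\leq1$, and $\|\varphi\Phi_j(n)\|_2\leq1/J$ by (\ref{kill}). So (\ref{HS}) yields $v^2\leq Cr/J$.

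Apply Theorem M2 with $t$ a large multiple of $L$. For any fixed $C_1$ and each $\theta$, it gives $\|\pi_\theta(\nu D_j)\|\leq5\sqrt r$ outside an event of probability $N^{-C_1}$. With coset representatives chosen in $B^3$, the entries of $\pi_\theta(\nu D_j)$ are trigonometric polynomials in $\theta$ of degree $O(W)$ with coefficients $O(r)$. Thus the matrix is $N^{C}$-Lipschitz in $\theta$. A union bound over a net of polynomial size, together with (\ref{fiber}), proves the lemma.
\end{proof}

\begin{lemma}\label{spread}
$\|\Delta_{2a}\cdots\Delta_1\|_\infty\leq C(JW)^{d}R^{a-d}$.
\end{lemma}
\begin{proof}
The measure $\Delta_{2a}\cdots\Delta_1$ is a mixture of laws of products
$$z=(x_{2a}h_{2a}^{m_{2a}}x_{2a}^{-1})\,y_{2a}\cdots(x_1h_1^{m_1}x_1^{-1})\,y_1,$$
where $0<|m_j|<J$ and $y_j\in G$ are fixed, and the $x_j$ are independent with law $w$. We must bound $\P(z=g)$. By (\ref{box}), at the cost of a constant factor we may take all coordinates of the $x_j$ to be independent, those of weight $i$ being uniform on the integers in $[-(CR)^i,(CR)^i]$.

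Reveal the coordinates in order of weight. Since $G^{(i+1)}$ is central modulo $G^{(i+2)}$, the class of $z$ modulo $G^{(i+2)}$ depends only on the coordinates of weight at most $i$. Given those of smaller weight, this class is a fixed element multiplied by
$$\zeta_i=\sum_jm_j[t^{(j)}_i,h_j]\in V_{i+1},$$
where $t_i^{(j)}\in V_i$ is formed from the coordinates of weight $i$ of $x_j$. Hence
$$\P(z=g)\leq\prod_{i=1}^{s-1}\max_u\P(\zeta_i=u).$$

Choose $a_{i+1}$ pairs $(l,l')$ for which the brackets $[e_{i,l},e_{1,l'}]$ are linearly independent in $V_{i+1}$. Two of the $h_j$ are powers of $e_{1,l'}$. So each chosen bracket occurs in $\zeta_i$ with a coefficient
$$n_0m\,t+(n_0+1)m'\,t',\qquad0<|m|,|m'|<J,$$
where $t,t'$ are coordinates of weight $i$, and different pairs use different coordinates. Condition on all the other coordinates. The event $\zeta_i=u$ then prescribes each of these $a_{i+1}$ independent coefficients.

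The greatest common divisor of $n_0m$ and $(n_0+1)m'$ is at most $|mm'|$. Thus the solutions $(t,t')$ of one such equation have values of $t$ at least $n_0/J$ apart. There are at most $CR^iJ/n_0$ of them, so the equation holds with probability at most $CJW/R^{i+1}$. Multiply these bounds and use $\sum_{i\geq2}ia_i=d-a$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{free} (Conclusion):} Put $P_j=\delta_e-D_j$. Then $\|P_j\|_{op}\leq1$, and $P_j=p(\Delta_j)\Delta_j$ with $p(t)=\sum_{i<q}(1-t)^i$. By Lemma \ref{one} and the identity
$$\delta_e-P_{2a}\cdots P_1=\sum_jD_jP_{j-1}\cdots P_1,$$
we have $\|\nu(\delta_e-P_{2a}\cdots P_1)\|_{op}\leq C\sqrt r$ with probability at least $1-2aN^{-2}$.

The $\Delta_j$ almost commute. Indeed, for $|g|\leq R$,
$$\|\delta_g\Phi_j(n)-\Phi_j(n)\delta_g\|_1\leq\|\delta_gw-w\|_1\leq C|g|/R,$$
and therefore $\|\Delta_i\Delta_j-\Delta_j\Delta_i\|_{op}\leq C\epsilon_0$. It follows that the commutator of $p(\Delta_i)$ and $\Delta_j$ has norm at most $Cq^2\epsilon_0$. Also $\|p(\Delta_i)\|_{op}\leq q$. Hence the kernel
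$$Q=p(\Delta_{2a})\cdots p(\Delta_1)\,\Delta_{2a}\cdots\Delta_1$$
satisfies $\|Q-P_{2a}\cdots P_1\|_{op}\leq Cq^{2a+1}\epsilon_0\leq1/L$.

Set $D=\delta_e-Q$. It is supported in $B$, and $\|D\|_{op}\leq3$. The bound on $\|\nu D\|_{op}$ follows from the first paragraph and (\ref{log}), whose failure probability can be halved by enlarging $C$. Finally, $\Delta_{2a}\cdots\Delta_1$ is a probability measure, so Lemma \ref{spread} gives
$$\|Q\|_2^2\leq q^{4a}\|\Delta_{2a}\cdots\Delta_1\|_\infty\leq W^{d+1}R^a/N.$$
This proves the proposition. \qed

\section{Proof of Proposition \ref{expand}}
We begin with two lemmas. The first says that there is no logarithm on a sparse set which is fixed in advance.

\begin{lemma}\label{fixed}
If $U\subset B$ is deterministic and $|U|\leq N/W$, then $\E\|\nu\|^2_{\ell^2(U)\to\ell^2(G)}\leq8r$.
\end{lemma}
\begin{proof}
Let $\Lambda_g:\ell^2(U)\to\ell^2(B^2)$ be left translation by $g$, and let $Z_i=\Lambda_{g_i}-\E\Lambda_{g_i}$. We must bound $\E\|\sum_{i,j}Z_i^*Z_j\|$. The diagonal terms contribute at most $4r$. For $I\subset\{1,\dots,r\}$ put $Y_I=\sum_{i\in I}Z_i$. The sum of the off-diagonal terms is four times the average of $Y_I^*Y_{I^c}$ over all $I$. So it suffices to show that $\E\|Y_I^*Y\|\leq r$ for each fixed $I$, where $Y=Y_{I^c}$.

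Condition on $Y$ and apply Theorem M1 to $\sum_{i\in I}Z_i^*Y$. The operator $\E_g\Lambda_g\Lambda_g^*$ is multiplication by $\sigma*\1_U\leq1/W$. Hence one of the two variances is at most $r\|Y\|^2/W$. The other is at most
$$r\|\E_g\Lambda_g^*YY^*\Lambda_g\|=r\|\Gamma\|^2,\qquad\text{where}\quad\Gamma:\ell^2(U)\to L^2(B,\sigma;\ell^2(U)),\quad\Gamma u=(Y^*\Lambda_gu)_{g\in B}.$$
Now $\Gamma=\sum_{j\notin I}(\Gamma_{g_j}-\E\Gamma_{g_j})$ with $\Gamma_tu=(\Lambda_t^*\Lambda_gu)_{g\in B}$, and for every $t$,
$$\|\Gamma_tu\|^2=\sum_x|u(x)|^2\,\sigma\{g:gx\in tU\}\leq\|u\|_2^2/W.$$
Theorem M1 therefore gives $\E\|\Gamma\|\leq C\sqrt{rL/W}$, as well as $\E\|Y\|\leq C\sqrt{rL}$. Altogether,
$$\E\|Y_I^*Y\|\leq CrL\,W^{-1/2}+CL\sqrt{rL}\leq r.\qedhere$$
\end{proof}

The second lemma is a standard self-normalized bound; compare \cite{BT}.

\begin{lemma}\label{self}
Let $\phi:B\to\R$, and put $\Sigma=\sum_{i\leq r}(\phi(g_i)-\E\phi(g_i))$ and $V=\sum_{i\leq r}(\phi(g_i)^2+\E\phi(g_i)^2)$. Then $\P(\Sigma^2>CLV)\leq N^{-3}$.
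\end{lemma}
\begin{proof}
For all real $x$ we have $e^{x-x^2/2}\leq1+x+x^2/2$. Applying this to the centered summands gives $\E\exp(\lambda\Sigma-\frac32\lambda^2V)\leq1$ for every real $\lambda$. Thus $\lambda\Sigma\leq\frac32\lambda^2V+4L$ with probability at least $1-N^{-4}$.

We may assume that $V_0=r\,\E\phi(g_1)^2$ is positive, and then $V_0\leq V\leq2NV_0$. Take a union bound over the $O(L)$ values $\lambda=\pm(L/2^kV_0)^{1/2}$ with $1\leq2^k\leq4N$, and use a $k$ for which $V\leq2^kV_0\leq2V$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{expand}:} Call a nonempty set $E\subset B$ \emph{sparse} if $|E|\leq WN/r$. For such a set $r\sigma*\1_E\leq W$, so $\nu*\1_E\geq-W$ for every sample kernel $\nu$.

Let $M=W^2$, let $\chi(t)=\max(-M,\min(t,M))$, and consider the truncated square
$$H(t)=\chi(t)^2+2M(|t|-M)_+.$$
It is convex, with $H'=2\chi$ and $H(t)\leq t^2$. Also $H(\lambda t)\leq\lambda^2H(t)$ for $\lambda\geq1$, and hence $H(t+t')\leq2H(t)+2H(t')$. Write $H[f]=\sum_yH(f(y))$, and for a kernel $\varphi$ let
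$$\K(\varphi)=\max_{E\text{ sparse}}\frac{H[\varphi*\1_E]}{r|E|}.$$
Define $\K_U(\varphi)$ in the same way, using only sparse subsets of $U$.

Moving one of the random points changes $\K(\bar\nu)$, $\K(\nu_b)$ or $\K_U(\nu_b)$ by at most $4M/r$. By the bounded differences inequality \cite{McD}, each of these quantities
\begin{equation}\label{conc}
\text{differs from its mean by more than 1 with probability at most }2\exp(-r/8W^4).
\end{equation}
A bound $\K(\bar\nu)\leq C$ implies (\ref{level}), so it suffices to show that $K=\E\K(\bar\nu)$ is bounded. We may assume $K\geq32$. By Jensen's inequality, $\E\K(\nu_b)\leq\E\K(3\bar\nu)\leq9K$.

\medskip\noindent\emph{Step 1: a likely event.} Let $P=\delta_e-D\tilde D$ and $\Theta=\tilde\nu_1P\nu_2$. Since $P=(\delta_e-D)+D(\delta_e-\tilde D)$,
\begin{equation}\label{P}
\|P\|_{op}\leq10,\qquad\|P\|_2^2\leq\frac{16r^3}{W^{20}N}.
\end{equation}
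Let $\ell=\lceil r/W^5\rceil$. A \emph{container} is a nonempty set of size at most $N/W$ which has the form
\begin{equation}\label{cont}
\Big\{x\in B:\ \frac m\ell\sum_{k=1}^\ell\Theta*\delta_{x_k}(x)\geq r\Big\},\qquad m\in\{1,\dots,N\},\quad x_1,\dots,x_\ell\in B.
\end{equation}
Put $\mu_b=\nu_b+2r\sigma\geq0$. We claim that the following statements hold together with probability $1-o(1)$.
\begin{itemize}
\item[(i)] For $b=1,2,3$: $\K(\nu_b)\leq10K$, $\ \|\nu_b\|_{op}\leq C\sqrt{rL}$, and $\|\tilde\nu_bD\|_{op}\leq C_0\sqrt r$.
\item[(ii)] $|\Theta|^2\leq CL^2\,\tilde\mu_1*|P|^2*\mu_2$ pointwise.
\item[(iii)] $\K_U(\nu_3)\leq9$ for every container $U$.
\end{itemize}
Statement (i) follows from (\ref{conc}), (\ref{log}) and (\ref{hyp}). For (ii), apply Lemma \ref{self} at each point of $B^4$. This gives first $|P\nu_2|^2\leq CL\,|P|^2*\mu_2$ and then, conditionally on $\nu_2$, $|\Theta|^2\leq CL\,\tilde\mu_1*|P\nu_2|^2$. For (iii), note that there are at most $N^{\ell+1}$ containers, and that they are determined by $\nu_1$ and $\nu_2$. Given these, Lemma \ref{fixed} shows that $\E\K_U(\nu_3)\leq8$. Now use (\ref{conc}) and $(\ell+1)L=o(r/W^4)$.

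\medskip\noindent\emph{Step 2: an extremal set.} Arrange the $3r$ random points in a $3\times r$ array whose $b$th row defines $\nu_b$. Shuffle each column by an independent uniform permutation. This changes neither $\bar\nu$ nor the law of the array. We can therefore fix an array for which $\kappa:=\K(\bar\nu)\geq K/2$, and whose shuffle satisfies (i)--(iii) with probability at least $0.9$. From now on $\nu_1,\nu_2,\nu_3$ refer to the shuffled array. We will show that $\kappa\leq C$.

Let $E$ attain the maximum in $\K(\bar\nu)$, and put $f=\1_E$ and $v=\chi(\bar\nu*f)$. Then $\|v\|_2^2\leq\kappa r|E|$. By maximality, removing a point $x$ from $E$ lowers $H[\bar\nu*f]$ by at least $\kappa r$. By convexity, it lowers it by at most $2\langle v,\bar\nu*\delta_x\rangle$. Hence
\begin{equation}\label{ext}
\tilde{\bar\nu}*v\geq\kappa r/2\quad\text{on }E.
\end{equation}

For a fixed function $\phi$, the difference $(\nu_b-\bar\nu)*\phi$ is a sum of $r$ independent centered terms, one for each column. Thus $\E\|(\nu_b-\bar\nu)*\phi\|_2^2\leq r\|\phi\|_2^2$, and likewise for the adjoints. With probability at least $0.7$, then,
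\begin{equation}\label{noise}
\|(\nu_b-\bar\nu)*f\|_2^2\leq10r|E|\quad(b=2,3),\qquad\|(\tilde\nu_1-\tilde{\bar\nu})*v\|_2^2\leq10\kappa r^2|E|.
\end{equation}

Let $u=\chi(\nu_2*f)-v$. For each $y$, the number $(\nu_2+r\sigma)*f(y)$ is a sum of independent Bernoulli variables, with mean $n(y)=(\bar\nu+r\sigma)*f(y)$. By Chernoff's inequality, with probability $1-o(1)$ it is within $C\sqrt{L(n(y)+L)}$ of its mean for all $y\in B^2$. If $n(y)>4M$, then $\nu_2*f(y)$ and $\bar\nu*f(y)$ both exceed $M$, so $u(y)=0$. Consequently
\begin{equation}\label{u}
\|u\|_\infty\leq C\sqrt{LM}.
\end{equation}
Fix a shuffle satisfying (i)--(iii), (\ref{noise}) and (\ref{u}). Note that $\|u\|_2^2\leq10r|E|$ and $\K(\nu_b)\leq20\kappa$.

\medskip\noindent\emph{Step 3: the first two rows detect $E$.} We claim that
\begin{equation}\label{detect}
\Theta*f\geq2r\quad\text{at all but at most $C|E|/\kappa$ points of }E.
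\end{equation}
Since $\nu_2*f=v+u+(\nu_2*f-M)_+$, we can write
$$\Theta*f=\tilde{\bar\nu}*v+(\tilde\nu_1-\tilde{\bar\nu})*v+\tilde\nu_1*u+\tilde\nu_1*(\nu_2*f-M)_+-(\tilde\nu_1D)(\tilde D\nu_2)*f.$$
The first term is at least $\kappa r/2$ on $E$, by (\ref{ext}). By (\ref{noise}), (i) and Chebyshev's inequality, the second and fifth terms exceed $\kappa r/16$ in absolute value at no more than $C|E|/\kappa$ points. As $\tilde\nu_1\geq-r/N$, the fourth term is everywhere at least
$$-\frac rN\cdot\frac{\|\nu_2*f\|_2^2}M\geq-\frac{CrLW}M\geq-r.$$

For the third term, let $E'=\{x\in E:\tilde\nu_1*u(x)<-\kappa r/16\}$. Then $H[\nu_1*\1_{E'}]\leq20\kappa r|E'|$. Splitting $\nu_1*\1_{E'}$ into its truncation and the remainder, we obtain
$$\frac{\kappa r|E'|}{16}\leq|\langle\nu_1*\1_{E'},u\rangle|\leq(20\kappa r|E'|)^{1/2}(10r|E|)^{1/2}+\frac{\|u\|_\infty}{2M}\,20\kappa r|E'|.$$
By (\ref{u}) the last term can be absorbed on the left, so $|E'|\leq C|E|/\kappa$.

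Outside these exceptional sets, $\Theta*f\geq\frac5{16}\kappa r-r$ on $E$. Since $\kappa\geq16$, this proves (\ref{detect}).

\medskip\noindent\emph{Step 4: most of $E$ lies in a container.} Choose $x_1,\dots,x_\ell$ independently and uniformly from $E$, and let $f'=\frac{|E|}\ell\sum_k\delta_{x_k}$. Then $\Theta*f'(x)$ has mean $\Theta*f(x)$ and variance at most $\frac{|E|}\ell\,|\Theta|^2*f(x)$.

We have $\|\mu_b*f\|_2^2\leq CWr|E|$, by (i) and the bound $r\sigma*f\leq W$. Hence (ii), Young's inequality and (\ref{P}) give
$$\sum_{x\in E}\E|\Theta*(f'-f)(x)|^2\leq\frac{CL^2|E|}\ell\big\langle|P|^2*\mu_2*f,\ \mu_1*f\big\rangle\leq\frac{CL^2Wr|E|^2}\ell\|P\|_2^2\leq\frac{CL^2}{W^{13}}\,r^2|E|.$$
Moreover $\|\Theta\|_{op}\leq CrL$ and $\|\Theta\|_2\leq CrL\|P\|_2$, so
$$\E\|\Theta*f'\|_2^2\leq Cr^2L^2\Big(|E|+\frac{|E|^2}\ell\|P\|_2^2\Big)\leq\frac{CL^2}{W^{13}}\,r^2N.$$
Thus we can choose the $x_k$ so that $|\Theta*(f'-f)|\leq r$ at all but $|E|/W$ points of $E$, and so that the set $U=\{x\in B:\Theta*f'(x)\geq r\}$ has at most $N/W$ elements. This set has the form (\ref{cont}), so it is either empty or a container. By (\ref{detect}),
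$$|E\setminus U|\leq(C/\kappa+1/W)|E|.$$

\medskip\noindent\emph{Step 5: the third row.} By (\ref{noise}), (iii) and (i),
\begin{align*}
\kappa r|E|=H[\bar\nu*f]&\leq20r|E|+4H[\nu_3*\1_{E\cap U}]+4H[\nu_3*\1_{E\setminus U}]\\
&\leq56r|E|+80\kappa r\,(C/\kappa+1/W)|E|.
\end{align*}
Once $W\geq160$ this gives $\kappa\leq C$, and hence $K\leq C$. \qed

\section{Proof of Theorem \ref{max}}
The passage from one scale to all scales is deterministic. It is a decomposition by height, of the kind used in \cite{UZ,MC,BCK}.

\begin{lemma}\label{heights}
Let $B_1,B_2,\dots$ be $C_0$-regular sets, with parameters $N_j,L_j,W_j,\sigma_j,r_j$ as in Section 2 and a common $\eta$. Assume that $r_{j+j_0}\geq2r_j$ for some $j_0$ and all $j$, and that ${\cal M}f=\sup_j|B_j^3|^{-1}\1_{B_j^3}*|f|$ is of weak type $(1,1)$. Let $\rho_j$ be the empirical probability measure of $3r_j$ points of $B_j$, and let $\bar\nu_j=r_j(\rho_j-\sigma_j)$. Suppose that for all large $j$, the kernel $\bar\nu_j$ satisfies $\|\bar\nu_j\|_{op}\leq C\sqrt{r_jL_j}$ and the conclusion of Proposition \ref{expand}. Then $\sup_j\rho_j*|f|$ is of weak type $(1,1)$.
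\end{lemma}
\begin{proof}
We may discard finitely many $j$. By homogeneity it suffices to show that $|\{\sup_j\rho_j*f>C\}|\leq C\|f\|_1$ for $f\geq0$. Put
$$E_k=\{2^k<f\leq2^{k+1}\},\qquad f_0=\sum_{k\geq0}2^k\1_{E_k},$$
so that $f_0\leq f\leq1+2f_0$. We remove the sets
$${\cal E}_1=\{{\cal M}f_0>1\},\qquad{\cal E}_2=\bigcup_{j,k:\ r_j\leq2^k}(\text{supp}\,\rho_j)E_k.$$
Both have size at most $C\|f\|_1$, the second because $\sum_{j:r_j\leq2^k}r_j\leq C2^k$.

When $r_j>2^k$, put $t=t_{j,k}=r_j/2^k$ and ${\cal E}_{j,k}=\{\bar\nu_j*\1_{E_k}>t^{3/4}\}\setminus{\cal E}_1$. We claim that
\begin{equation}\label{gain}
|{\cal E}_{j,k}|\leq Ct^{-1/4}\,2^k|E_k|.
\end{equation}
If $t\geq L_j^4$, this follows from Chebyshev's inequality, which gives the bound $Cr_jL_j|E_k|t^{-3/2}$.

Suppose $t<L_j^4$. Partition $E_k$ into pieces $E_{k,z}\subset B_jz$, with $z$ in the set $Z$ from the definition of regularity. At any point, at most $C_0$ of the functions $\bar\nu_j*\1_{E_{k,z}}$ are nonzero. So for $y\in{\cal E}_{j,k}$ there is a piece with $\bar\nu_j*\1_{E_{k,z}}(y)>t^{3/4}/C_0$. This piece lies in $B_j^3y$. Since $y\notin{\cal E}_1$,
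$$|E_{k,z}|\leq2^{-k}|B_j^3|\leq C_0tN_j/r_j\leq W_jN_j/r_j.$$
Apply (\ref{level}) to the sets $E_{k,z}z^{-1}$ for all such pieces, and sum. We get $|{\cal E}_{j,k}|\leq Cr_j|E_k|t^{-3/2}$, which implies (\ref{gain}).

Summing (\ref{gain}) first in $j$ and then in $k$ gives $\sum|{\cal E}_{j,k}|\leq C\|f\|_1$. Outside all the exceptional sets we have, for every $j$,
$$\rho_j*f_0\leq\sigma_j*f_0+\sum_{k:\ 2^k<r_j}t_{j,k}^{-1/4}\leq C.\qedhere$$
\end{proof}

\noindent\textbf{Proof of Theorem \ref{max} (Conclusion):} Let $\xi^j$ be the restriction of $\xi$ to $\{2^{j-1}<|g|\leq2^j\}$. Since $\alpha<d$, it suffices to bound $\sup_j2^{-j(d-\alpha)}\xi^j*|f|$, and we may discard finitely many $j$.

Let $G_0$ be a torsion-free nilpotent subgroup of finite index. Write $\xi^j=\sum_\gamma\delta_\gamma\,\xi^{j,\gamma}$, where $\gamma$ runs over coset representatives and $\xi^{j,\gamma}$ is supported in $G_0$. Convolution by $\xi^{j,\gamma}$ acts separately on each right coset of $G_0$. So we may fix $\gamma$ and work in $G_0$. There $\xi^{j,\gamma}$ consists of independent selectors with means at most $p_j=2^{-(j-1)\alpha}\leq\frac12$, supported in a ball of radius $R_j=C2^j$. Let $N_j$ be the size of this ball and let $r_j=\lceil p_jN_j\rceil$, which is comparable to $R_j^{d-\alpha}$.

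Since $1-e^{-2p_j}\geq p_j$, on a larger probability space we can dominate $\xi^{j,\gamma}$ by a Poisson process of intensity $2p_j$ on the ball. This process is an initial segment of a sequence of independent uniform points, and it has more than $3r_j$ points with probability at most $e^{-cr_j}$. Thus almost surely $\xi^{j,\gamma}\leq3r_j\rho_j$ for all large $j$, where $\rho_j$ is the empirical measure of $3r_j$ independent uniform points.

Our hypothesis says that $3(d-\alpha)>a$. So we can fix $\eta\leq1/(2d)$ so small that, for large $j$,
$$r_j\geq W_j^{20}\qquad\text{and}\qquad r_j^3\geq W_j^{d+21}R_j^a.$$
Proposition \ref{free} then supplies the hypothesis (\ref{hyp}) of Proposition \ref{expand}. By that proposition, (\ref{log}) and the Borel--Cantelli Lemma, the $\rho_j$ almost surely satisfy the assumptions of Lemma \ref{heights}. Here ${\cal M}$ is of weak type $(1,1)$ by the Vitali covering lemma. This proves Theorem \ref{max}, and with it Theorem \ref{main}. \qed

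\section{More General Averages}
Nilpotency was used only to construct $D$. For a finite group, $D$ can be read off from the irreducible representations. Let $G$ be the union of finite groups $G_0\subsetneq G_1\subsetneq\cdots$, and put
$$m_j=\sum(\dim\pi)^2,$$
where the sum is over the irreducible representations $\pi$ of $G_j$ with $\dim\pi\leq(\log|G_j|)^{10}$.

\begin{theorem}\label{finite}
Let $0<\alpha<1$, and select the elements of $G_j\setminus G_{j-1}$, $j\geq1$, independently with probability $|G_j|^{-\alpha}$. If
$$\limsup_{j\to\infty}\frac{\log m_j}{\log|G_j|}<3(1-\alpha),$$
then with probability 1 the selected set is universally $L^1$-good along $\{G_j\}$.
\end{theorem}
\begin{proof}
Take $B=G_j$, $r=r_j=\lceil|G_j|^{1-\alpha}\rceil$ and $\eta$ small. Let $\delta_e-D$ be the central projection onto the representations counted in $m_j$. It is real, and $\|\delta_e-D\|_2^2=m_j/N$. For any other irreducible $\pi$, Schur orthogonality shows that the matrix $\pi(\nu)$ has $v^2=r/\dim\pi\leq rL^{-10}$. Theorem M2 and a union bound over $\pi$ now give (\ref{hyp}).

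The operator ${\cal M}$ is a martingale maximal function, and the $r_j$ grow at least geometrically. So the argument of Section 5 gives the weak type $(1,1)$ maximal inequality on $G$. It transfers to all actions, since $\{G_j\}$ is a F\o lner sequence.

It remains to prove convergence for $f\in L^2(X)$. Let $\tau_g=\E\xi_g$. By Theorem M1, almost surely $\sum_{g\in G_j}(\xi_g-\tau_g)\delta_g$ has norm $O(\sqrt{r_jL_j})$ in the regular representation of $G_j$, hence in all its unitary representations. As $\sum_jL_j/r_j<\infty$, the difference between the random averages and the normalized $\tau$-weighted averages tends to 0 almost everywhere. Apart from a negligible contribution of $G_0$, the latter are convex combinations of the averages over $G_i$, $i\leq j$, in which the weight of each fixed $i$ tends to 0. They converge almost everywhere by the reverse martingale theorem.
\end{proof}

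\noindent\textbf{Proof of Theorem \ref{perfect}:} Every nontrivial irreducible representation of $F$ has dimension at least 2. An irreducible representation of $F^j$ of dimension $O(j^{10})$ therefore has $O(\log j)$ nontrivial tensor factors. Hence $\log m_j=O(\log^2j)$, and Theorem \ref{finite} applies to every $\alpha<1$. \qed

\medskip
We finish by showing that the abelianization cannot be avoided. Note that the substitution below carries the exponent $d-a/3$ to $2a/3$.

\begin{proposition}\label{sharp}
Let $G$ be finitely generated, torsion-free and nilpotent, and let $d-a<\alpha<d$. If (\ref{weak}) holds almost surely on $G$ with exponent $\alpha$, then it holds almost surely on $\Z^a$ with exponent $\alpha'=\alpha-(d-a)$.
\end{proposition}
\begin{proof}
Transfer (\ref{weak}) to the actions of $G$ on $(\Z/k\Z)^a$ through $G\to V_1=\Z^a$, and let $k\to\infty$. We obtain the maximal inequality on $\ell^1(\Z^a)$ for the images of the random measures. The normalizations agree, since $d-\alpha=a-\alpha'$.

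By (\ref{box}), the fiber over $n\neq0$ contains at least $c|n|^{d-a}$ elements of length at most $C|n|$. At least one of them is selected with probability at least $c|n|^{-\alpha'}$, and these events are independent for different $n$. So, away from finitely many points, independent selectors with means $|n|^{-\alpha'}$ can be dominated by the sum of a fixed number of independent copies of the indicators of these events.
\end{proof}

\begin{remark}
On $\Z^a$, the sample in Step 4 of Section 4 needs about $N/r^2$ points, while the union bound in Step 1 can pay for only about $r$. This is the origin of the condition $r^3>R^a$. We do not know whether Theorem \ref{main} holds for $d-a/3\leq\alpha<d$.
\end{remark}

\end{document}
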